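\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\ze}{\mathsf{o}}
\newcommand{\mul}{\mathsf{m}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\mux}[1]{\langle #1\rangle}

\title{Exact Herbrand Game Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Herbrand disjunction for a prenex sentence can be read as a Student-Teacher game played on a totally ordered tree. Buss and Pudl\'ak showed that any tree, and any partial computable sequence of trees, can be forced to occur in such games. Their sentences have additional quantifiers, so Student wins only after the prescribed tree is extended by a further level.

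We remove the additional quantifiers, and we determine which classes of trees occur as the \emph{spectrum} of a sentence, meaning the class of all trees on which Student wins. In logic with equality, the spectra of sentences with prefix $\forall y_0\exists x_1\forall y_1\cdots\exists x_k\forall y_k$ are exactly the computably enumerable classes of depth~$k$ trees that are closed upward under embeddings. Without equality, and with quantifier blocks allowed, they are exactly the upward closed classes that reduce to the propositional tautology problem in nondeterministic linear time. The first characterization rests on a speed-up theorem which compresses derivations from one-variable identities to a constant number of axiom instances.
\end{abstract}

\section{Introduction}

Herbrand's theorem reduces the validity of a prenex sentence
\begin{equation}\label{eq:Phi}
\Phi~=~\forall y_0\,\exists x_1\,\forall y_1\cdots\exists x_k\,\forall y_k\,
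\varphi(y_0,x_1,y_1,\ldots,x_k,y_k)
\end{equation}
to the validity of a finite disjunction of instances of its quantifier-free matrix~$\varphi$. The instances arise from a dialogue. Teacher supplies new variables for the universal quantifiers, and Student supplies terms for the existential ones. Student may return to any earlier position and try another term, using all the variables she has seen. The record of the dialogue is a tree of depth~$k$ whose nodes are totally ordered by time. Student wins if the disjunction of the instances along its branches is valid.

For $k=1$ the tree amounts to a number. For $k=2$ it can already encode an arbitrary permutation: Student first proposes $m$ values for~$x_1$, and then revisits the $m$ resulting positions in any order she likes.

Buss and Pudl\'ak~\cite{BP} introduced these totally ordered trees and proved that all of them are needed. For each tree~$S$ of depth~$k$, their Theorem~3.1 gives a valid sentence all of whose winning trees contain~$S$. Their Theorem~4.4 does the same for each partial computable sequence of trees~$T_r$, with sentences of length polynomial in~$r$. In both theorems the prefix of~(\ref{eq:Phi}) is followed by another block $\exists\vec z$, and Student needs a level $k+1$ on which to finish the proof. They state that they could not obtain a sentence of the form~(\ref{eq:Phi}) for every given tree. They also note that the last block can be merged with $\exists x_k$, but then the prescribed tree need no longer be winning.

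We consider the general question behind these results. Call the class of trees on which Student wins the \emph{spectrum} of~$\Phi$. Which classes are spectra? A spectrum is computably enumerable (c.e.), and it is closed upward under embeddings. Our main theorem says that, in logic with equality, there are no other restrictions. This holds for every~$k$, with precisely the prefix~(\ref{eq:Phi}) and with no background theory.

\paragraph{Some related work.}
The game came into wide use through the witnessing theorem of Kraj\'\i\v cek, Pudl\'ak and Takeuti~\cite{KPT}; see Je\v zil and Tsintsilidas~\cite{JT} for recent applications. The closest work to ours is~\cite{BP}. We take from it the definitions and the idea of the \emph{copycat} strategy, in which Student certifies the order of her moves by repeating Teacher's latest variable.

For existential sentences, asking whether a given tree is winning is the Herbrand skeleton problem. Without equality it is decidable by unification; see Voronkov~\cite{Vor} for an overview. With equality it is undecidable, by results of Degtyarev and Voronkov~\cite{DV}, Voda and Komara~\cite{VK}, and Gurevich and Veanes~\cite{GV}. Those results fix the number of disjuncts and vary the formula. To prescribe a spectrum, one formula must behave correctly on trees of all sizes, and must also control the order of the moves.

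Our speed-up theorem uses the fact that one equation can be applied at arbitrarily many places in a term. This is also the basis of Yukami's trick~\cite{Yuk}; see~\cite[Section~5]{MM}. We combine it with halving a derivation so that one copy of a formula serves both halves, a device familiar from Fischer and Rabin~\cite{FR}. The result without equality uses the logical characterization of nondeterministic linear time by Grandjean and Olive~\cite{GO98,GO04}.

\paragraph{Outline of the paper and main results.}
Section~\ref{sec:defs} has the definitions. Section~\ref{sec:single} gives a short solution of the problem for a single tree, using only unary predicates and no equality.

Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}: every upward closed c.e.\ class is a spectrum. The difficulty is that Student gets one term for each edge of a tree, whereas the computation that puts the tree into the class can be arbitrarily long. Theorem~\ref{thm:speedup} compresses this computation into $C$ terms, for an absolute constant~$C$. The last $C$ edges then carry these terms in addition to certifying their own place in the order. Corollary~\ref{cor:seq} deduces the theorem of~\cite{BP} on partial computable sequences with no additional quantifier, and with $T_r$ itself winning whenever it has at least $C$ edges.

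Section~\ref{sec:noeq} characterizes the spectra of sentences without equality. It also shows that neither the use of equality nor the size threshold can be dropped from Corollary~\ref{cor:seq}.

\section{Game trees and spectra}\label{sec:defs}

We follow~\cite[Section~2]{BP}, naming each node by its position in the total order. Throughout, $k\ge1$.

\begin{definition}
A \emph{$k$-tree} with $n$ edges is a tree on $\{0,\ldots,n\}$ with root~$0$ and all leaves at depth~$k$, in which each node $i>0$ has a parent $p(i)<i$. \emph{Edge~$i$} joins $p(i)$ to~$i$. An \emph{embedding} of a $k$-tree $S$ into a $k$-tree~$T$ is a strictly increasing map~$g$ with $g(0)=0$ and $p_T(g(i))=g(p_S(i))$ for all $i>0$. We write $S\le T$ if there is one.
\end{definition}

The last node~$n$ is always a leaf.

\begin{definition}
Label node~$i$ of a $k$-tree $T$ with the variable~$z_i$. A \emph{strategy} on~$T$ labels each edge~$i$ with a term~$a_i$ whose variables are among $z_0,\ldots,z_{i-1}$, so that edges leaving the same node have different labels. The \emph{copycat} strategy is $a_i=z_{i-1}$. The labels along each branch give a \emph{branch instance} of~$\varphi$. The strategy is \emph{winning} if the disjunction of the branch instances is valid. The \emph{spectrum} $\Sp(\Phi)$ is the class of $k$-trees that have a winning strategy.
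\end{definition}

If $\varphi$ has no equality sign, a valid disjunction is a tautology. In general it is a quasitautology, that is, a consequence of the equality axioms. In the terminology of~\cite{BP}, the game is then played in the universal theory that has only those axioms. In both cases $\Phi$ is valid if and only if its spectrum is nonempty~\cite[Section~1 and Theorem~2.5]{BP}.

We shall specify $\Phi$ by giving $\psi=\lnot\varphi$. A strategy is winning exactly when the branch instances of~$\psi$ are jointly unsatisfiable. We let Student use additional constant symbols, so that she never runs out of distinct labels.

\begin{lemma}\label{lem:easy}
Every spectrum is c.e.\ and closed upward under~$\le$.
\end{lemma}
\begin{proof}
One can enumerate the strategies and test each disjunction. If Student wins on~$S$ and $S\le T$, she transfers her labels to the image of~$S$ and plays distinct new constants on the remaining edges.
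\end{proof}

\section{Exact formulas for a single tree}\label{sec:single}

\begin{theorem}\label{thm:single}
Let $S$ be a $k$-tree with $n$ edges. There is a sentence of the form~{\rm(\ref{eq:Phi})}, with $O(n)$ atomic formulas, only unary predicate symbols, and no equality, such that:
\begin{enumerate}
\item[\rm(a)] The copycat strategy on~$S$ is winning.
\item[\rm(b)] For every winning strategy on a $k$-tree~$T$, there is an embedding of $S$ into~$T$ on whose image the strategy is the copycat strategy of~$S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d(i)$ be the depth of node~$i$ of~$S$, and let $\psi$ be
\[
U_0(y_0)\land\lnot U_n(y_k)\land
\bigwedge_{i=1}^n\bigl(U_{p(i)}(y_{d(i)-1})\land U_{i-1}(x_{d(i)})\to U_i(y_{d(i)})\bigr).
\]
Under the copycat strategy, the branch instances imply $U_i(z_i)$ by induction on~$i$. They also contain $\lnot U_n(z_n)$. This proves~(a).

For (b), put $g(0)=0$. For $i=1,2,\ldots,n$, and for as long as such a node exists, let $g(i)$ be the child of $g(p(i))$ in~$T$ whose incoming edge is labeled $z_{g(i-1)}$. This child is unique because sibling edges have different labels. Also $g(i)>g(i-1)$, because a label contains only earlier variables. Declare $U_i(t)$ true exactly when $g(i)$ is defined and $t$ is~$z_{g(i)}$. If $g(n)$ were undefined, this would satisfy every branch instance of~$\psi$. Hence $g$ is defined on all of~$S$, and it is the required embedding.
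\end{proof}

\section{Exact formulas for enumerable classes of trees}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\K$ be a c.e.\ class of $k$-trees. There is a sentence~$\Phi$ of the form~{\rm(\ref{eq:Phi})}, using only equality, constants and one ternary function symbol, such that:
\begin{enumerate}
\item[\rm(a)] Student wins on every member of~$\K$.
\item[\rm(b)] If Student wins on a $k$-tree~$T$, then $S\le T$ for some $S\in\K$.
\end{enumerate}
Consequently, the spectra of sentences~{\rm(\ref{eq:Phi})} are exactly the upward closed c.e.\ classes of $k$-trees.

There is an absolute constant~$C$ such that, if all members of~$\K$ have at least $C$ edges, then $\Phi$ can be computed from $k$ and a program enumerating~$\K$.
\end{theorem}

We first prove the speed-up theorem. We then construct an equational theory that describes~$\K$, and finally the sentence~$\Phi$.

\subsection{Proofs with a constant number of instances}\label{sec:speedup}

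The language consists of a ternary function symbol~$F$ and finitely many constants, among them $0$ and~$1$. Other constants serve as names of \emph{operations}. If $c_f$ names the operation~$f$, then $f(s,t)$ abbreviates $F(c_f,s,t)$. If $f$ is unary, then $f(s)$, or just $fs$, abbreviates $F(c_f,s,0)$. There are binary operations $+$ and~$\cdot$, and unary operations $\overline{x}$ and~$h(x)$.

Let $\E$ be any finite set of identities in the single variable~$x$ that includes
\begin{equation}\label{eq:basic}
\begin{gathered}
0\cdot x=0,\qquad 1\cdot x=x,\qquad 0+x=x,\qquad x+0=x,\\
\overline0=1,\qquad \overline1=0,\qquad h(0)=0,\qquad h(1)=1.
\end{gathered}
\end{equation}
Let $\chi(x)$ be the conjunction of the members of~$\E$ and the formula
\[
h(x)=0\lor h(x)=1.
\]

\begin{theorem}\label{thm:speedup}
There is a constant~$C\ge1$, independent of $\E$ and of the set of constants, with the following property. If $\E\vdash t=1$, then there are terms $u_1,\ldots,u_C$, all of whose variables occur in~$t$, such that
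\[
\bigwedge_a\chi(a)\land\chi(u_1)\land\cdots\land\chi(u_C)~\to~h(t)=1
\]
is valid. Here $a$ ranges over the constants and the variables of~$t$.
\end{theorem}

We shall define a notion of step, and show that a chain of $n$ steps from $1$ to~$h(t)$ can be replaced by a chain of $O(\log^2n)$ steps. A shortest chain must then have bounded length. All $O$-constants in this subsection are absolute.

Square brackets, as in $P[x]$, display all occurrences of placeholder variables. There may be any number of occurrences, including none. Placeholders are always chosen not to occur in the other terms under discussion.

An \emph{atom} is a constant or a variable. Let $\equiv$ be the least congruence on terms that contains the instances of~$\E$ in which $x$ is replaced by an atom.

\begin{definition}
A \emph{rewrite} is a pair $(P[u],Q[u])$, where $P[x]\equiv Q[x]$ and $u$ is any term. A \emph{bit} is a term of the form~$h(u)$. A \emph{step} is a pair $(X[\gamma],Y[\gamma])$, where $\gamma$ is a bit and, for each $c\in\{0,1\}$, the terms $X[c]$ and $Y[c]$ are joined by a chain of two rewrites. Let $d(s,t)$ be the least number of steps in a chain from $s$ to~$t$.
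\end{definition}

Both relations are reflexive and symmetric, and both are preserved by placing the two terms into a context~$D[x]$. Thus $d$ is symmetric, satisfies the triangle inequality, and satisfies $d(D[s],D[t])\le d(s,t)$. If $s\equiv t$ then $(s,t)$ is a rewrite, and every rewrite is a step. Applying an instance of an identity inside a term is a rewrite. By the completeness of equational logic, $d(s,t)$ is therefore finite whenever $\E\vdash s=t$.

Put $\sel(\gamma,s,t)=\overline\gamma\cdot s+\gamma\cdot t$. The term $\sel(0,s,t)$ is joined to~$s$ by two rewrites, passing through $\overline0\cdot s+0$. Likewise $\sel(1,s,t)$ is joined to~$t$ through $0+1\cdot t$. If $s$ and~$t$ are atoms, then $\sel(0,s,t)\equiv s$ and $\sel(1,s,t)\equiv t$. For any bit~$\gamma$, it follows that the Shannon expansion
\begin{equation}\label{eq:shannon}
\bigl(\,D[\gamma],\ \sel(\gamma,D[0],D[1])\,\bigr)
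\end{equation}
is a step.

Given terms $\vec\beta=\beta_1,\ldots,\beta_j$, called \emph{selectors}, and a family of terms $s_b$ indexed by $b\in\{0,1\}^j$, we define a term~$\mux{s_b}$. For $j=0$ it is the only member of the family. For $j>0$ it is
\[
\sel\bigl(\beta_j,\mux{s_{b0}},\mux{s_{b1}}\bigr),
\]
where the two inner terms use the selectors $\beta_1,\ldots,\beta_{j-1}$.

\begin{lemma}\label{lem:interp}
Let $s_b$, $b\in\{0,1\}^j$, be terms.
\begin{enumerate}
\item[\rm(a)] There is a term $A[\xi_1,\ldots,\xi_j]$ with $A[b]\equiv s_b$ for all~$b$. Apart from~$\vec\xi$, its variables are exactly those occurring in the family.
\item[\rm(b)] If $A[b]\equiv s_b$ for all~$b$, and the selectors are bits, then $d(A[\vec\beta],\mux{s_b})\le j+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) by induction on the greatest depth of the~$s_b$. If all of them are atoms, take $\mux{s_b}$ with selectors~$\vec\xi$. Otherwise, replace each atomic~$s_b$ by the equivalent term $s_b+0$, which has depth one. Every member now has the form $F(s_b^1,s_b^2,s_b^3)$. The induction hypothesis gives terms $A^1,A^2,A^3$ for the three families of arguments, and we take $A=F(A^1,A^2,A^3)$.

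For (b), apply (\ref{eq:shannon}) to the places of $\xi_1$, then to those of~$\xi_2$, and so on. These $j$ steps lead from $A[\vec\beta]$ to $\mux{A[b]}$, and $\mux{A[b]}\equiv\mux{s_b}$.
\end{proof}

From now on selectors are bits. The lemma has three consequences.
\begin{enumerate}
\item[(i)] Changing the order in which $\mux{s_b}$ tests its selectors costs at most $2j+2$ steps, since both versions are within $j+1$ steps of $A[\vec\beta]$.
\item[(ii)] If $A[b]\equiv A'[b]$ for all~$b$, then $d(A[\vec\beta],A'[\vec\beta])\le2j+2$. A term built from $0$ and~$1$ by product, complement, $h$ and $\sel$ is equivalent under $\equiv$ to its Boolean value. So any fixed Boolean identity in these operations, applied to bits, costs $O(1)$ steps.
\item[(iii)] The terms $h(\sel(\gamma,s,t))$ and $\sel(\gamma,h(s),h(t))$ are at distance at most~$4$. Indeed, if $A[0]\equiv s$ and $A[1]\equiv t$, both are within two steps of $h(A[\gamma])$.
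\end{enumerate}

The next lemma lets all members of a family share one argument.

\begin{lemma}\label{lem:diag}
Fix $j\ge1$ selectors. For every family of terms~$u_b$ there is a term~$u$ such that, for every family $G_b[x]$,
\[
d\bigl(\mux{G_b[u_b]},\mux{G_b[u]}\bigr)=O(j^2).
\]
\end{lemma}
\begin{proof}
Choose $U$ with $U[b]\equiv u_b$, and let $u=U[\vec\beta]$. For $0\le i\le j$, put
\[
H_i=\bigl\langle G_b\bigl[U[\beta_1,\ldots,\beta_i,b_{i+1},\ldots,b_j]\bigr]\bigr\rangle .
\]
Then $H_0\equiv\mux{G_b[u_b]}$ and $H_j=\mux{G_b[u]}$. It suffices to prove $d(H_{i-1},H_i)=O(j)$.

For $c=0,1$, form $K_c[\xi]$ by applying $\mux{\cdot}$, with the selectors other than~$\beta_i$, to the terms $G_b[U[\beta_1,\ldots,\beta_{i-1},\xi,b_{i+1},\ldots,b_j]]$ that have $b_i=c$. Put
\[
X[\xi]=\sel(\xi,K_0[0],K_1[1]),\qquad Y[\xi]=\sel(\xi,K_0[\xi],K_1[\xi]).
\]
Making $\beta_i$ the outermost selector turns $H_{i-1}$ into $X[\beta_i]$ and $H_i$ into $Y[\beta_i]$. By~(i), this costs $O(j)$ steps. Both $X[0]$ and $Y[0]$ are one rewrite away from $\overline0\cdot K_0[0]+0$. Both $X[1]$ and $Y[1]$ are one rewrite away from $0+1\cdot K_1[1]$. Hence $(X[\beta_i],Y[\beta_i])$ is a step.
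\end{proof}

\begin{lemma}\label{lem:parallel}
If $j\ge1$ and each of the $2^j$ pairs $(s_b,t_b)$ is a step, then $d(\mux{s_b},\mux{t_b})=O(j^2)$.
\end{lemma}
\begin{proof}
Suppose first that the pairs are rewrites, say $s_b=P_b[u_b]$ and $t_b=Q_b[u_b]$ with $P_b[x]\equiv Q_b[x]$. By Lemma~\ref{lem:diag}, the terms $\mux{s_b}$ and $\mux{t_b}$ are within $O(j^2)$ steps of $\mux{P_b[u]}$ and $\mux{Q_b[u]}$, for one and the same~$u$. The latter two terms form a rewrite, because $\mux{P_b[x]}\equiv\mux{Q_b[x]}$.

In general, write $s_b=X_b[h(u_b)]$ and $t_b=Y_b[h(u_b)]$ as in the definition of a step. By Lemma~\ref{lem:diag} and~(\ref{eq:shannon}), the terms $\mux{s_b}$ and $\mux{t_b}$ are within $O(j^2)$ steps of
\[
\sel\bigl(h(u),\mux{X_b[0]},\mux{X_b[1]}\bigr)
\quad\text{and}\quad
\sel\bigl(h(u),\mux{Y_b[0]},\mux{Y_b[1]}\bigr).
\]
Four applications of the first case connect these.
\end{proof}

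\begin{proof}[Proof of Theorem~\ref{thm:speedup}]
Since $\E\vdash h(t)=1$, the distance $n=d(1,h(t))$ is finite. Let $j\ge1$ be least with $2^j\ge n$. Repeating terms if necessary, take a chain of steps
\[
1=w_0,\ w_1,\ \ldots,\ w_{2^j}=h(t).
\]
We write down a binary search for a place where $h(w_i)$ changes from $1$ to~$0$. Read a string $b\in\{0,1\}^i$ as a binary number. Once $\beta_1,\ldots,\beta_i$ are defined, use them as selectors in
\[
L_i=\mux{w_{b2^{j-i}}},\qquad R_i=\mux{w_{(b+1)2^{j-i}}}.
\]
For $i<j$, also put $M_i=\mux{w_{(2b+1)2^{j-i-1}}}$ and $\beta_{i+1}=h(M_i)$. Then, as terms,
\[
L_{i+1}=\sel(\beta_{i+1},L_i,M_i),\qquad R_{i+1}=\sel(\beta_{i+1},M_i,R_i).
\]

Let $E_i=h(L_i)\cdot\overline{h(R_i)}$. Write $\ell,m,r$ for the bits $h(L_i),h(M_i),h(R_i)$. By~(iii), $E_{i+1}$ is within $O(1)$ steps of
\[
\sel(m,\ell,m)\cdot\overline{\sel(m,m,r)}.
\]
For Boolean $\ell,m,r$, this expression has value~$1$ whenever $\ell\cdot\overline r$ does. So (ii) gives $d(E_i,E_i\cdot E_{i+1})=O(1)$. It also gives $d(E_i\cdot0,0)=O(1)$. Therefore
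\[
d(E_i,0)\le d(E_{i+1},0)+O(1).
\]
Lemma~\ref{lem:parallel} gives $d(L_j,R_j)=O(j^2)$, and $h(L_j)\cdot\overline{h(L_j)}$ is within $O(1)$ steps of~$0$. Hence $d(E_j,0)=O(j^2)$, and so $d(E_0,0)=O(j^2)$.

Now $E_0=h(1)\cdot\overline{h(h(t))}$. By~(ii), $\overline{E_0}$ is within $O(1)$ steps of the bit~$h(t)$. We have just shown that it is within $O(j^2)$ steps of $\overline0\equiv1$. Thus $n=O(j^2)$. By the choice of~$j$, this implies $n\le n_0$ for an absolute constant $n_0\ge1$.

It remains to count instances. For a rewrite, the equation $P[u]=Q[u]$ follows from $\chi(u)$ and instances of~$\chi$ at atoms. A step with the bit~$h(u)$ needs $\chi(u)$ to split into two cases, and two rewrites in each case. So $h(t)=1$ follows from $C=5n_0$ instances of~$\chi$ together with instances at atoms. Finally, substitute $0$ for every variable that does not occur in~$t$.
\end{proof}

\subsection{An equational theory $\E$}\label{sec:theory}

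Fix $C$ as in Theorem~\ref{thm:speedup}, and call a tree \emph{large} if it has at least $C$ edges. Fix also the c.e.\ class~$\K$.

We describe trees by three unary operations. The operation $\pi$ leads from a node to its parent, $\rho$ to the previous node, and $\mu$ to the latest earlier node that is \emph{marked}, in the sense defined below. For a $k$-tree~$S$ with $n$ edges, let
\[
D_S(y)~:=~\bigwedge_{i=1}^n\ \pi\rho^{n-i}y=\rho^{n-p(i)}y .
\]
This describes $S$ as seen from its last node.

For large~$S$ we split the description at the node $m=n-C$. The \emph{marked} nodes of~$S$ are the nodes less than~$m$ that have a child greater than~$m$. List them as $i_1>\cdots>i_\ell$; we have $\ell\le C$. Define
\begin{align*}
I_S(x)~&:=~\bigwedge_{i=1}^m \pi\rho^{m-i}x=\rho^{m-p(i)}x\ \land\ \bigwedge_{l=1}^{\ell}\mu^lx=\rho^{m-i_l}x,\\
J_S(y)~&:=~\bigwedge_{i=m+1}^n \pi\rho^{n-i}y=\omega_i y,
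\end{align*}
where $\omega_i$ is $\rho^{n-p(i)}$ if $p(i)\ge m$, and is $\mu^l\rho^C$ if $p(i)=i_l$. The formula
\begin{equation}\label{eq:split}
I_S(\rho^Cy)\land J_S(y)~\to~D_S(y)
\end{equation}
is valid. The purpose of the marks is to make $J_S$ short: it consists of $C$ equations between words of length at most~$2C$. So all the~$J_S$ lie in a finite set~$\J$ that depends only on~$C$.

Next we describe the intended models. A \emph{frame} is a set~$V$ with a distinguished element~$\bot$ and maps $\pi,\rho,\mu\colon V\to V$ that fix~$\bot$. The structure $M_V$ has universe $V\times\N$, and we identify $v\in V$ with $(v,0)$. The constants denote distinct elements $(\bot,i)$. Its operations are as follows.
\begin{itemize}
\item $a+b$ is $b$ if $a=0$, and is $a$ otherwise. Also, $a\cdot b$ is $b$ if $a=1$, and is $0$ otherwise.
\item $\overline a$, $h(a)$ and $\eq(a,b)$ are the truth values, $0$ or~$1$, of $a=0$, of $a=1$, and of $a=b$.
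\item $\pi(v,i)=\pi v$, $\rho(v,i)=\rho v$, and $\mu(v,i)=\mu v$.
\item $\ze(v,i)=(v,0)$ and $\su(v,i)=(v,i+1)$.
\item $\nu(v,0)=\mu v$, and $\nu(v,i)=v$ for $i>0$.
\item For $J\in\J$, $q_J(v,i)$ is $1$ if some large $S\in\K$ has $J_S=J$ and satisfies $I_S(v)$. It is $0$ otherwise.
\end{itemize}
Call these the \emph{primary} operations. The next lemma adds finitely many others. In the end, $F(c,a,b)$ is the result of applying the operation named by~$c$, and is $0$ if $c$ is not a name.

The primary operations satisfy (\ref{eq:basic}) and
\begin{equation}\label{eq:more}
\eq(x,x)=1,\qquad \ze\su x=\ze x,\qquad \nu\ze x=\mu x,\qquad \nu\su x=\ze x .
\end{equation}
For large $S\in\K$, let $e_S(x)$ be the product of the terms $\eq(s,t)$ over the equations $s=t$ of $I_S(x)$, an empty product being~$1$. Put
\[
t_S(x)~:=~\sel\bigl(e_S(x),\,1,\,q_{J_S}x\bigr).
\]
By the definition of $q_J$, we have $t_S(v)=1$ for every element~$v$ of every frame.

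\begin{lemma}\label{lem:theory}
From a program enumerating~$\K$ one can compute finitely many further operation symbols, and a finite set~$\E$ of one-variable identities including {\rm(\ref{eq:basic})} and~{\rm(\ref{eq:more})}, such that:
\begin{enumerate}
\item[\rm(a)] $\E\vdash t_S(\ze x)=1$ for every large $S\in\K$.
\item[\rm(b)] The new operations can be interpreted so that every $M_V$ satisfies $\forall x\,\chi(x)$, and so that $M_{V'}$ is a substructure of~$M_V$ whenever $V'$ is a subframe of~$V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\underline i$ for the term $\su^i\ze x$. A function $g\colon\N\to\N$ acts on $M_V$ by $g(v,i)=(v,g(i))$. We first show that, for computable~$g$, finitely many true identities prove $g\,\underline i=\underline{g(i)}$ for all~$i$.

For multiplication $\mul_a$ by a fixed number~$a$, and for $\ex(i)=2^i$, use
\[
\mul_a\ze x=\ze x,\qquad \mul_a\su x=\su^a\mul_ax,\qquad
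\ex\ze x=\su\ze x,\qquad \ex\su x=\mul_2\ex x.
\]
For general~$g$, code the counters of a counter machine as exponents of primes, following Minsky~\cite{Min}. This gives a program with one register that transforms $2^i$ into $2^{g(i)}$. Introduce an operation for each state~$\sigma$. Its value $\sigma(v,i)$ is $(v,e)$ if the program, started in state~$\sigma$ with content~$i$, halts with content~$2^e$. Otherwise its value is $(v,0)$. An instruction ``multiply by~$a$ and go to~$\sigma'$'' contributes the identity $\sigma x=\sigma'\mul_ax$. An instruction ``if $a$ divides the content, divide by~$a$ and go to~$\sigma'$; else go to~$\sigma''$'' contributes
\[
\sigma\mul_ax=\sigma'x,\qquad \sigma\su^i\mul_ax=\sigma''\su^i\mul_ax\quad(0<i<a).
\]
Add $\sigma_{\rm halt}\ex x=x$ and $gx=\sigma_{\rm start}\ex x$. These identities are true. They prove $g\,\underline i=\underline{g(i)}$ by following the computation.

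Now list effectively, as $\tau_0,\tau_1,\ldots$, the terms built from $x,0,1$ by primary operations. Let $\val(v,i)$ be the value of $\tau_i(v)$. Let $(g_1,g_2)$ be a computable map of $\N$ onto~$\N^2$. For each binary primary operation~$f$, let $g_f(i)$ be the index of $f(\tau_{g_1(i)},\tau_{g_2(i)})$, and include the identity
\[
\val(g_fx)=f\bigl(\val(g_1x),\val(g_2x)\bigr).
\]
Treat unary operations in the same way. Include $\val(\underline i)=\tau_i(\ze x)$ for the three atomic~$\tau_i$. Together with the identities for $g_1$, $g_2$ and the~$g_f$, these prove $\val(\underline i)=\tau_i(\ze x)$ for all~$i$, by induction on the term~$\tau_i$.

Finally, take a computable~$g$ whose range consists of the indices of the term~$1$ and of the terms $t_S$ for large $S\in\K$. Include the identities for~$g$, and the true identity
\begin{equation}\label{eq:last}
\val(gx)=1.
\end{equation}
This gives~(a). All the identities hold in every~$M_V$, and $h$ takes only the values $0$ and~$1$. If $V'$ is a subframe of~$V$, then each operation has the same values on $V'\times\N$ in $M_{V'}$ as in~$M_V$. This is immediate from the definitions, using induction on~$\tau_i$ for~$\val$. So (b) holds.
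\end{proof}

\subsection{The sentence for $\K$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\E$ from Lemma~\ref{lem:theory}, with its formula~$\chi$. Let $\psi=\lnot\varphi$ be the conjunction of the following formulas.
\begin{enumerate}
\item[(P1)] $\chi(c)$ for every constant~$c$, and $\chi(x_d)$ for $1\le d\le k$. Also $\chi(y_d)$, $\ze y_d=y_d$ and $\chi(q_Jy_d)$, for $0\le d\le k$ and $J\in\J$.
\item[(P2)] $\pi y_d=y_{d-1}$, $\rho y_d=\ze x_d$ and $\mu y_d=\nu x_d$, for $1\le d\le k$.
\item[(P3)] $\lnot\bigl(J(y_k)\land h(q_J\rho^Cy_k)=1\bigr)$, for $J\in\J$.
\item[(P4)] $\lnot D_S(y_k)$, for the finitely many $S\in\K$ that are not large.
\end{enumerate}
Only (P4) is not obtained effectively, and it is absent when all members of~$\K$ are large.

We prove (a) first. Let $S\in\K$ have $n$ edges. If $S$ is not large, Student plays copycat. Then (P1) and (P2) give $\pi z_i=z_{p(i)}$ and $\rho z_i=z_{i-1}$. So $D_S(z_n)$ holds, contradicting~(P4).

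Suppose that $S$ is large, and put $m=n-C$ and $J=J_S$. For $1\le i\le m$, Student plays
\[
a_i=\begin{cases}\su z_{i-1}&\text{if $i-1$ is marked,}\\ z_{i-1}&\text{otherwise.}\end{cases}
\]
Apply Theorem~\ref{thm:speedup} to $t=t_S(\ze z_m)$, obtaining terms $u_1,\ldots,u_C$ in the variable~$z_m$. For $1\le l\le C$, Lemma~\ref{lem:interp}(a) gives a term $A_l[\xi]$ with
\[
A_l[0]\equiv u_l,\qquad A_l[1]\equiv z_{m+l-1}.
\]
Student plays $a_{m+l}=A_l[\gamma]$, where $\gamma=h(q_Jz_m)$. For every~$i$, the latest variable in~$a_i$ is $z_{i-1}$. So the labels are legal and distinct.

Suppose a structure satisfies all branch instances of~$\psi$. By~(P1), $\chi$ holds at the constants and at all the~$z_i$. Hence terms in these variables that are related by~$\equiv$ have equal values. By (P1), (P2) and~(\ref{eq:more}), for $1\le i\le m$ we have
\[
\pi z_i=z_{p(i)},\qquad \rho z_i=z_{i-1},\qquad
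\mu z_i=\begin{cases}z_{i-1}&\text{if $i-1$ is marked,}\\ \mu z_{i-1}&\text{otherwise.}\end{cases}
\]
Thus $I_S(z_m)$ holds, and the common value in each of its equations is that of some~$z_i$. Since $\eq(z_i,z_i)=1$, we get $e_S(\ze z_m)=1$. Using $\chi(q_Jz_m)$, we conclude that $t=q_Jz_m$, and that $h(t)=\gamma$ is $0$ or~$1$.

If $\gamma=0$, then $a_{m+l}=u_l$ for every~$l$. The conjuncts $\chi(x_d)$ now give $\chi(u_1),\ldots,\chi(u_C)$, and therefore $h(t)=1$. So $\gamma=1$ holds in either case.

It follows that $a_i=z_{i-1}$ for all $i>m$. By (P2), $\rho z_i=z_{i-1}$ and $\pi z_i=z_{p(i)}$ hold for these~$i$ as well. Hence $\rho^Cz_n=z_m$, and $J(z_n)$ holds. Together with $\gamma=1$, this contradicts (P3) at the leaf~$n$. Part~(a) is proved.

\medskip
For (b), consider a winning strategy $a_1,\ldots,a_N$ on~$T$. We construct a chain of frames $V_i=\{\bot,v_0,\ldots,v_i\}$, and give $z_i$ the value~$v_i$. Any additional constants used by Student denote~$0$. Start with $\pi v_0=\rho v_0=\mu v_0=\bot$. Given $V_{i-1}$, evaluate $a_i$ in $M_{V_{i-1}}$, and set
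\[
\pi v_i=v_{p_T(i)},\qquad \rho v_i=\ze a_i,\qquad \mu v_i=\nu a_i .
\]
All three values lie in $V_{i-1}$. By Lemma~\ref{lem:theory}(b), the value of~$a_i$ does not change at later stages. So (P1) and (P2) hold on every branch in $M_{V_N}$.

Since the strategy wins, (P3) or (P4) fails at some leaf, with value~$v$ say. In both cases $D_S(v)$ holds for some $S\in\K$. For (P3), this follows from the definition of~$q_J$ and from~(\ref{eq:split}).

Let $S$ have $n$ edges, and put $g(i)=\rho^{n-i}v$. Then $D_S(v)$ says that $\pi g(i)=g(p_S(i))$ for $i>0$. Both the node~$n$ of~$S$ and the node~$v$ of~$T$ have depth~$k$, so $g(0)=\pi^kv=v_0$. Since $\rho$ fixes~$\bot$, no $g(i)$ equals~$\bot$. Since $\rho v_i\in V_{i-1}$ for $i>0$ and $\rho v_0=\bot$, the nodes $g(0),\ldots,g(n)$ are strictly increasing. Thus $g$ embeds $S$ into~$T$, proving~(b).

The characterization of spectra follows from (a), (b) and Lemma~\ref{lem:easy}.
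\end{proof}

The proof of (b) did not use that sibling edges have different labels. The lower bound therefore holds even if Student may repeat a query.

\subsection{Short formulas and undecidable spectra}

\begin{corollary}\label{cor:seq}
Let $r\mapsto T_r$ be a partial computable sequence of $k$-trees. There are sentences~$\Psi_r$ of the form~{\rm(\ref{eq:Phi})}, in a fixed language with equality, that have length $O(r+1)$ and are computable in time polynomial in~$r$, such that:
\begin{enumerate}
\item[\rm(a)] $\Psi_r$ is valid if and only if $T_r$ is defined.
\item[\rm(b)] If $T_r$ is defined, then Student wins on~$T$ if and only if $T_r\le T$ and $T$ has at least $C$ edges.
\end{enumerate}
In particular, if $T_r$ has at least $C$ edges, it is the least winning tree for~$\Psi_r$.
\end{corollary}
\begin{proof}
Let $\K_r$ be the class of large trees $T\ge T_r$, and let it be empty if $T_r$ is undefined. There is a single computable~$g$ such that $i\mapsto g(2^r(2i+1))$ is the enumeration required for~$\K_r$ at the end of the proof of Lemma~\ref{lem:theory}. Replace (\ref{eq:last}) by $\val(g\,\mul_2^r\,\su\,\mul_2x)=1$. Nothing else in the sentence depends on~$r$, and its spectrum is~$\K_r$.
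\end{proof}

\begin{corollary}\label{cor:undec}
For every $k\ge2$, some sentence~{\rm(\ref{eq:Phi})} has an undecidable spectrum.
\end{corollary}
\begin{proof}
For a permutation~$\alpha$ of length~$m$, form a $k$-tree $T_\alpha$ as follows. Begin with a path of length $k-2$, and give its endpoint $m$ children. Then attach one leaf to each child, with the leaf of the $i$-th child coming $\alpha(i)$-th among the leaves. We have $T_\alpha\le T_{\alpha'}$ exactly when $\alpha$ occurs as a pattern in~$\alpha'$. Spielman and B\'ona~\cite{SB} give an explicit infinite sequence $\alpha_0,\alpha_1,\ldots$ of permutations, none of which occurs as a pattern in another. Let $W$ be an undecidable c.e.\ set, and apply Theorem~\ref{thm:main} to $\{T_{\alpha_i}:i\in W\}$. Then $T_{\alpha_i}$ is in the spectrum if and only if $i\in W$.
\end{proof}

\section{Spectra without equality}\label{sec:noeq}

In this section $\varphi$ has no equality sign, and each quantifier in~(\ref{eq:Phi}) may be a nonempty block of quantifiers. Labels are then tuples, as in~\cite{BP}. There is still no block after $\forall\vec y_k$.

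A \emph{linear time machine} is a nondeterministic random access machine with addition which, on inputs of size~$n$, makes $O(n)$ steps and uses only numbers of magnitude~$O(n)$. A tree is presented by its parent function, with $p(0)=0$.

\begin{definition}
A class~$\K$ of $k$-trees is \emph{linearly reducible to tautologies} if there is a linear time machine whose runs output propositional formulas in 3-DNF, such that $T\in\K$ if and only if some run on~$T$ outputs a tautology.
\end{definition}

\begin{theorem}\label{thm:noeq}
A class of $k$-trees is the spectrum of a sentence
\[
\forall\vec y_0\,\exists\vec x_1\,\forall\vec y_1\cdots\exists\vec x_k\,\forall\vec y_k\,\varphi
\]
without equality if and only if it is upward closed and linearly reducible to tautologies.
\end{theorem}

We use the following theorem of Grandjean and Olive~\cite{GO98,GO04}. Suppose a linear time machine takes as input a fixed number of functions from $\{0,\ldots,n\}$ to itself. Then the set of inputs it accepts is defined by a sentence $\exists\vec f\,\forall u\,\theta(u)$, where the $\vec f$ are unary function symbols and $\theta$ is quantifier-free. We allow $\theta$ to use $=$, $<$ and the predecessor function. Zero and successor can be defined from these with further function symbols.

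\begin{proof}
First fix a sentence. Given a tree with $n$ edges, label its edges by distinct unknowns. The resulting disjunction~$\Delta$ has size~$O(n)$. The machine guesses a partition of the atomic formulas of~$\Delta$. It computes a most general substitution that unifies each class, treating Teacher's variables as constants. This takes linear time when terms are represented by a directed acyclic graph~\cite{PW}.

By one pass through the graph, the machine checks that each label contains only earlier Teacher variables. To compare labels, it guesses a numbering of the graph's nodes. Using radix sorting, it checks that two nodes have the same number exactly when they have the same symbol and their arguments have the same numbers. By induction, equal numbers then mean equal terms. Another sort checks that sibling edges have different labels.

If unification or a check fails, the machine outputs a non-tautology. Otherwise it takes $\Delta$ with one propositional variable for each class, converts it to 3-DNF using extension variables, and outputs the result. If this is a tautology, then replacing the remaining unknowns by distinct new constants gives a winning strategy. Conversely, a winning strategy partitions the atomic formulas by syntactic equality. It is an instance of the most general unifier for that partition. So this unifier passes the checks, and the output is a tautology. With Lemma~\ref{lem:easy}, whose proof applies to blocks as well, this proves one direction.

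\medskip
Now let $\K$ be upward closed and linearly reducible to tautologies. For some constant~$b$, every output has at most $b(n+1)$ variables and disjuncts. Pad it with contradictory disjuncts, and assign $b$ disjuncts to each $u\in\{0,\ldots,n\}$. A truth assignment is coded by subsets $X_1,\ldots,X_b$ of $\{0,\ldots,n\}$. The disjuncts at~$u$ are coded by the values at~$u$ of a fixed number of functions, with single bits coded by the truth of $f(u)=u$.

A linear time machine can check that a function is the parent function of a $k$-tree and that some run on this tree has the coded output. Hence there are quantifier-free formulas $\theta_0,\theta_1$ such that $T\in\K$ if and only if there are functions $f_1=p_T,f_2,\ldots,f_a$ on $\{0,\ldots,n\}$ satisfying
\begin{equation}\label{eq:SO}
\forall u\,\theta_0(u)\ \land\ \forall\vec X\,\exists u\,\theta_1(u,\vec X).
\end{equation}
Moreover, $\forall u\,\theta_0$ implies that $f_1$ is the parent function of a $k$-tree.

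We give a finite list of quantifier-free axioms without equality. For any $k$-tree and any strategy on it, the predicates have an \emph{intended meaning} on the set of all terms, and the axioms are true under that meaning. We identify the number~$i$ with the numeral $\su^i0$.

\smallskip
\emph{Arithmetic.} Let $\pr{Eq}(i,j)$ mean that $i$ and $j$ are the same term. Let $\pr{Pd}(i,j)$ mean that $i$ is~$\su j$ or that both are~$0$. Let $<$ be the order on numerals. Let $\pr{Div}(B,i,q,r)$ hold of numerals with $i=qB+r$ and $r<B$. The axioms are
\begin{gather*}
\pr{Eq}(i,i),\qquad \pr{Pd}(0,0),\qquad \pr{Pd}(\su i,i),\qquad 0<\su0,\\
i<j\to i<\su j\land\su i<\su j,\qquad 0<B\to\pr{Div}(B,0,0,0),\\
\pr{Div}(B,i,q,r)\land\su r<B\to\pr{Div}(B,\su i,q,\su r),\\
\pr{Div}(\su r,i,q,r)\to\pr{Div}(\su r,\su i,\su q,0),\\
\pr{Div}(B,i,q,r)\land\pr{Div}(B,j,q',r')\land q<q'\to i<j,\\
\pr{Div}(B,i,q,r)\land\pr{Div}(B,j,q,r')\land r<r'\to i<j.
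\end{gather*}
Take $B=\lceil\sqrt{n+2}\,\rceil$. Then $O(n)$ instances prove all true inequalities between numbers at most~$B$, and all the facts $\pr{Div}(B,i,q,r)$ with $i\le n+1$. After that, each true inequality between numbers at most $n+1$ costs one instance. This will let us do without negated equations; compare Olive~\cite{Oli}.

\smallskip
\emph{Tables.} A \emph{table} with $n+1$ rows is a term
\[
\pr{row}(\cdots\pr{row}(\pr{nil},\vec\jmath^{\,0})\cdots,\vec\jmath^{\,n}),
\]
where each row $\vec\jmath^{\,i}$ consists of $a$ terms. It is \emph{correct} if all entries are numerals at most~$n$ and the functions $f_l(i)=j^i_l$ satisfy $\forall u\,\theta_0$. Let $\pr{Len}(w,i)$ mean that $w$ is a table with $i$ rows. Let $\pr{Pre}(w,w')$ mean that $w'$ results from~$w$ by removing zero or more outer rows. Let $\pr{Ent}_l(w,i,j)$ mean that $j$ is entry~$l$ of row~$i$ of the table~$w$. The axioms are
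\begin{gather*}
\pr{Len}(\pr{nil},0),\qquad \pr{Len}(w,i)\to\pr{Len}(\pr{row}(w,\vec\jmath),\su i),\\
\pr{Pre}(w,w),\qquad \pr{Pre}(w,\pr{row}(w',\vec\jmath))\to\pr{Pre}(w,w'),\\
\pr{Pre}(w,\pr{row}(w',\vec\jmath))\land\pr{Len}(w',i)\to\pr{Ent}_l(w,i,j_l).
\end{gather*}

For $e=0,1$, translate $\theta_e$ into a formula $\theta^*_e(w,u,\vec v)$ as follows. Push negations inward, and eliminate negated $=$ and~$<$ by trichotomy. Replace $=$ by $\pr{Eq}$, and $X_l(\cdot)$ by a new binary predicate $X_l(w,\cdot)$. Replace each compound subterm by a variable from~$\vec v$, and conjoin the $\pr{Ent}_l$ or $\pr{Pd}$ formula that relates this variable to the subterm's argument. Only the predicates~$X_l$ can occur negatively in~$\theta_e^*$.

Let $\pr{Good}$ mean the least relation satisfying the axioms
\begin{gather*}
\pr{Len}(w,\su n)\to\pr{Good}(w,n,0),\\
\begin{aligned}
\pr{Good}(w,n,u)\land\theta_0^*(w,u,\vec v)\land\bigwedge_{l=1}^a\bigl(\pr{Ent}_l(w,u,j_l)&\land j_l<\su n\bigr)\\
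&\to\pr{Good}(w,n,\su u).
\end{aligned}
\end{gather*}
Then $\pr{Good}(w,n,\su n)$ holds exactly when $w$ is a correct table with $n+1$ rows.

\smallskip
\emph{The play.} Let $\pr{Prev}(z_i,t)$ mean that $t$ is the first term in the label of edge~$i$. Let $\pr{Par}$ hold of the pairs $(z_i,z_{p(i)})$ with $i>0$. A \emph{thread} of~$z$ is a sequence $z_0=c_0,c_1,\ldots,c_m=z$ with $\pr{Prev}(c_{i+1},c_i)$ for $i<m$. If it exists, it is unique and strictly increasing in the order of the tree. Let $\pr{At}(z,i,c)$ mean that $z$ has a thread in which $c_i=c$. Let $\pr{Ok}(w,z,i)$ mean that $z$ has a thread with $m\ge i$, and that for each $1\le i'\le i$ there is $j\le m$ with $\pr{Ent}_1(w,i',j)$ and $\pr{Par}(c_{i'},c_j)$. The axioms are
\begin{gather}
\pr{At}(z,i,z)\land\pr{Prev}(z',z)\to\pr{At}(z',\su i,z'),\label{ax:up}\\
\pr{At}(z,\su i,c)\land\pr{Prev}(c,c')\to\pr{At}(z,i,c'),\label{ax:down}\\
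\pr{At}(z,j,c)\land\pr{At}(c,i,c')\to\pr{At}(z,i,c'),\label{ax:trans}\\
\pr{At}(z,j,c)\land\pr{Ok}(w,c,i)\to\pr{Ok}(w,z,i),\label{ax:move}\\
\pr{At}(z,0,z)\to\pr{Ok}(w,z,0),\label{ax:start}\\
\begin{aligned}
\pr{Ok}(w,z,i)\land\pr{Ent}_1(w,\su i,j)&\land\pr{At}(z,\su i,c)\land\pr{At}(z,j,c')\\
&\land\pr{Par}(c,c')\to\pr{Ok}(w,z,\su i).
\end{aligned}\label{ax:ext}
\end{gather}
The last two axioms are
\begin{gather}
\pr{Good}(w,n,\su n)\land\pr{Ok}(w,z,n)\to\pr{Real}(w,n),\label{ax:real}\\
\pr{Real}(w,n)\land u<\su n\to\lnot\theta_1^*(w,u,\vec v).\label{ax:end}
\end{gather}
Here $\pr{Real}$ means the least relation satisfying~(\ref{ax:real}). Axiom~(\ref{ax:end}) is the only one whose truth depends on a choice, namely that of the~$X_l$.

\smallskip
The sentence has single universal variables, and existential blocks~$\vec x_d$ of a sufficiently large constant length. Its formula~$\psi$ is the conjunction of $\pr{At}(y_0,0,y_0)$ and, for each $1\le d\le k$, the following: $\pr{Prev}(y_d,x_{d,1})$, $\pr{Par}(y_d,y_{d-1})$, and all formulas obtained from the axioms by substituting variables from $\vec x_d,y_d$ for their variables.

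Suppose $T\notin\K$, and consider any strategy on~$T$. Give the predicates their intended meanings. If $\pr{Real}(w,n)$ holds, then $w$ is correct, and an initial part of a thread embeds the tree~$S$ described by~$w$ into~$T$. By upward closure, $S\notin\K$. So (\ref{eq:SO}) fails for the functions in~$w$, and some sets~$\vec X$ falsify $\theta_1(u,\vec X)$ for every~$u$. Use these sets to interpret the $X_l(w,\cdot)$. Then all axioms hold, and the strategy is not winning.

Suppose instead that $T\in\K$ has $n$ edges. Let $w$ be the table of functions satisfying~(\ref{eq:SO}). Student begins the label of edge~$i$ with $z_{i-1}$, which makes the labels distinct. She uses the remaining places to instantiate axioms. We must find a contradictory set of instances that puts only $O(1)$ of them on each edge and respects the order of play.

First, $O(n)$ closed instances prove $\pr{Good}(w,n,\su n)$ and $u<\su n$ for all $u\le n$. Another $O(n)$ prove all true arithmetic and table facts that occur in $\theta_1^*(w,u,\vec v)$, for $u\le n$ and the corresponding values~$\vec v$. Add the $n+1$ corresponding instances of~(\ref{ax:end}). By~(\ref{eq:SO}), these instances together tautologically imply $\lnot\pr{Real}(w,n)$. They are closed, so Student can spread them evenly over the edges.

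It remains to derive $\pr{Ok}(w,z_n,n)$. Put $m_0=0$ and $m_{l+1}=\lceil(m_l+n)/2\rceil$, stopping when $n$ is reached. For each $m=m_l$ we derive $\pr{Ok}(w,z_m,m)$, $\pr{At}(z_m,m,z_m)$, and $\pr{At}(z_m,j,z_j)$ for all $j\le m$ that have a child greater than~$m$. There are at most $n-m$ such~$j$. For $m=0$, this takes one instance of~(\ref{ax:start}), placed on edge~$1$.

To pass from $m$ to $m'=m_{l+1}$, use (\ref{ax:up}) to reach $\pr{At}(z_{m'},m',z_{m'})$. Use (\ref{ax:down}) to obtain $\pr{At}(z_{m'},i,z_i)$ for $m\le i\le m'$. Transfer the facts about~$z_m$ to~$z_{m'}$ by (\ref{ax:trans}) and~(\ref{ax:move}). Then reach $\pr{Ok}(w,z_{m'},m')$ by~(\ref{ax:ext}). This phase takes $O(n-m)$ instances. Every term substituted in them is closed or is one of $z_0,\ldots,z_{m'}$. So they can be placed on any edges $i\ge m'$; on edge~$m'$ itself, $z_{m'}$ is available as~$y_d$.

If $m'<n$, spread them evenly over the edges~$i$ with $m_{l+1}\le i<m_{l+2}$. There are at least $(n-m)/6$ such edges, and different phases use disjoint sets of edges. If $m'=n$, then $n-m=1$, and they go on edge~$n$, together with one instance of~(\ref{ax:real}). Each edge receives $O(1)$ instances, and Student wins.
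\end{proof}

The first half of the proof also decides whether $T\in\Sp(\Phi)$, uniformly in $T$ and in the equality-free sentence~$\Phi$. By Corollary~\ref{cor:undec}, equality therefore gives strictly more spectra when $k\ge2$. Uniform decidability also shows that Corollary~\ref{cor:seq} fails without equality.

\begin{corollary}\label{cor:sharp}
For each $k$ there is a partial computable sequence of $k$-trees~$T_r$, each with at least $C$ edges, for which no computable sequence of equality-free sentences~$\Psi_r$, even with blocks, makes $T_r$ the least winning tree for~$\Psi_r$ whenever $T_r$ is defined.
\end{corollary}
\begin{proof}
Take computably inseparable c.e.\ sets $W_0,W_1$, and large trees $S_0,S_1$ such that $S_1$ has more edges than~$S_0$. Put $T_r=S_e$ for $r\in W_e$. Given such sentences, $\{r:S_0\in\Sp(\Psi_r)\}$ would be a decidable set that contains $W_0$ and is disjoint from~$W_1$.
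\end{proof}

The same argument shows that Corollary~\ref{cor:seq} needs some size threshold. Let $k=1$, and let $S_0$ be the tree with one edge. For a sentence~(\ref{eq:Phi}) with equality, the question whether $S_0$ is winning reduces to finitely many simultaneous rigid $E$-unification problems in one unknown~\cite[3.6]{VK}. One more rigid equation, whose hypotheses identify all terms not containing~$z_1$ with~$z_0$, keeps $z_1$ out of the solution. Such problems are decidable~\cite{DGNVV}.

\section{Open problems}

We have not tried to optimize~$C$. What is the least threshold for which Corollary~\ref{cor:seq} holds? The argument above excludes only the tree with one edge.

Theorem~\ref{thm:noeq} uses existential blocks. We do not have a characterization for sentences that have neither equality nor blocks, although Theorem~\ref{thm:single} shows that every class $\{T:S\le T\}$ is such a spectrum.

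Finally, the parallel queries of~\cite{JT} lead to games in which the moves are only partially ordered. Is every upward closed c.e.\ class of such patterns a spectrum? Our construction lets a move certify that it follows one earlier move. In the parallel game, it would have to certify that it follows unboundedly many incomparable ones.

\end{document}
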